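\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\SIM}{\mathit{SIM}}
\newcommand{\SM}{\mathit{SM}}
\newcommand{\Take}{\mathrm{Take}}
\newcommand{\Last}{\mathrm{Last}}
\newcommand{\Quit}{\mathrm{Quit}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Probing a heaviest matching in each round is a 2-approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Immorlica, Karlin, Mahdian and Rudra~(2009) proposed a version of
stochastic matching in which the number of rounds is limited and a whole
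matching is probed in every round. For unlimited patience they showed that the
greedy strategy is a 4-approximation, and Jeloudar, Lo, Pollner and
Saberi~(2021) lowered this bound to $2.33$. We prove that the exact ratio
is~$2$. We also find the exact ratio with patience numbers and in hypergraphs,
and we place the ratio of the decentralized variant of the strategy between
$2.08$ and $8/3$.
\end{abstract}

\section{Introduction}

The input of the \emph{multi-round stochastic matching} problem is a graph
$G=(V,E)$ and a number of rounds $T$. Each edge $e$ has a probability
$p_e\in(0,1]$, and each vertex $v$ has a \emph{patience}
$t_v\in\{1,2,\dots\}\cup\{\infty\}$. In one round we choose a matching of the
current graph and \emph{probe} all of its edges at once. The probe of $e$
succeeds with probability $p_e$, independently of all other probes. A successful
edge is \emph{taken} for good, and its vertices are removed. A failed edge is
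deleted, and each of its vertices loses one unit of patience. A vertex with no
patience left is removed as well, and a removed vertex disappears with all its
edges. We want to maximize the expected number of edges taken in $T$ rounds.

The \emph{greedy algorithm} treats the probabilities as weights, and in every
round it probes a maximum-weight matching of the current graph. We ask how much
it can lose against the best adaptive strategy.

\subsection{Motivation \cite{CIKMR,JLPS}}

\paragraph{Kidney Exchange}

Here a vertex is a patient with an incompatible donor, and an edge is a swap of
donors that still has to pass a laboratory test. Tests take time, but tests of
disjoint swaps can run side by side. An exchange program therefore works in
batches, and only a few batches fit into the time that patients can wait. The
greedy algorithm is the policy of maximizing the expected number of transplants
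in the coming batch.

\paragraph{Mentoring and Team Formation}

A platform pairs its users once per period. Pairs that work out stay together,
and the other users return to the pool. If the platform forms teams of up to $k$
people, the graph becomes a hypergraph. The platform may also let the users
choose their own partners. Each round then produces a stable matching, which
need not be a heaviest one. We call this the \emph{decentralized process}.

\subsection{Related work}

Chen~et~al.~\cite{CIKMR} defined both the problem above and its sequential
version, in which edges are probed one at a time and there is no limit on
rounds. In the sequential version they proved that always probing the most
probable edge is a 4-approximation, and Adamczyk~\cite{Ada} improved this
to~$2$. If neither rounds nor patience are limited, the ratio $2$ is immediate,
because the edges taken form a maximal matching among the edges that would
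succeed. Costello~et~al.~\cite{CTT} beat $2$ in that case. The maximality
argument is lost once the rounds are limited.

For the multi-round version, Chen~et~al.\ showed that finding an optimal
strategy is NP-hard. They proved that the greedy algorithm is a 4-approximation
for unlimited patience, and a $(2+2p_{\max}/p_{\min})$-approximation for
arbitrary patience. Bansal~et~al.~\cite{BGLMNR} used LP rounding to get ratio
$4$, and $3$ in bipartite graphs, for arbitrary patience and with edge weights.
The closest work to ours is by Jeloudar~et~al.~\cite{JLPS}, who considered
unlimited patience. They proved the ratio $1/0.43\approx2.33$ for the greedy
algorithm. For the decentralized process they proved $1/0.316\approx3.16$ in
graphs and $2k$ for teams of size $k$, and they gave a lower bound of~$2$.

We show that the ratio of the greedy algorithm is exactly $2$ for unlimited
patience, and exactly $2p_{\max}/p_{\min}$ for arbitrary patience
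(Theorem~\ref{thm:main}). For teams of size $k$ we get a polynomial-time
$(k+\eps)$-approximation (Theorem~\ref{thm:poly}). The ratio of the
decentralized process is below $k+1$, and in graphs it is at most $8/3$ but
strictly larger than $2$ (Theorem~\ref{thm:sm}). Our benchmark is the optimal
strategy for the problem as defined in~\cite{CIKMR}. The guarantees
of~\cite{JLPS} also hold against a stronger benchmark that may abandon
successful edges. We do not improve them for that benchmark; see the Appendix.

Induction on the first greedy step, with a simulation of the optimum in which
some probes are faked, was used in the sequential problem~\cite{CIKMR,Ada}. A
related one-step induction appears in the analysis of myopic policies by Chan
and Farias~\cite{CF}. Our treatment of patience follows~\cite{Ada}. The new
difficulty is that a round uses up time at every vertex, probed or not. We pay
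for the \emph{first} round of the greedy algorithm with the \emph{last} round of
the optimum, and we charge that round only to vertices which have caused no
other loss.

\section{Preliminaries}

We work with hypergraphs throughout. An edge is a nonempty set of at most $k$
vertices, where $k\geq2$, and a matching is a set of pairwise disjoint edges.
Graphs are the case $k=2$. For a matching $N$ we put $p(N)=\sum_{e\in N}p_e$.
For an edge $f$, we let $n_N(f)$ be the number of vertices of $f$ covered
by~$N$.

An \emph{instance} $I$ consists of a hypergraph, its probabilities and its
patience numbers. We write $I_M$ for the random instance that remains after a
matching $M$ is probed in $I$. The expected number of edges taken by an
algorithm $\ALG$ is $\E\ALG$. Its maximum over all $r$-round algorithms for $I$
is $\opt_r(I)$, with $\opt_0(I)=0$. A randomized algorithm is a mixture of
deterministic ones, so the maximum is attained by a deterministic algorithm. We
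call $\ALG$ a \emph{$c$-approximation} if $\opt_T(I)\leq c\cdot\E\ALG$.

For $\rho\geq1$, an instance has \emph{spread at most $\rho$} if
$p_e\leq\rho\,p_f$ for all edges $e,f$ that share a vertex of finite patience.
One can always take $\rho=p_{\max}/p_{\min}$, and for unlimited patience one can
take $\rho=1$. A vertex is probed at most once per round, so any patience
$t_v\geq T$ may be replaced by $\infty$ beforehand. If $I$ has spread at most
$\rho$, then so does $I_M$.

\paragraph{Decision tree}

Let $X_e\in\{0,1\}$, for $e\in E$, be independent variables with
$\pr{X_e=1}=p_e$. A probe of $e$ reveals $X_e$, and it succeeds if $X_e=1$. A
deterministic $r$-round algorithm is a tree of depth $r$. An internal node is
labeled with a matching, and it has one child for each possible result of
probing this matching. The event of reaching a node only prescribes the values
$X_e$ of the edges probed above that node. This has two consequences.
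\begin{itemize}
\item[(P1)] Given that a node is reached, each edge $e$ of its label succeeds
with probability $p_e$.
\item[(P2)] If an event is determined by the leaf reached, and it implies that
$f$ is never probed, then it is independent of $X_f$.
\end{itemize}

\section{Analysis of the greedy algorithm}

Our main result is the following theorem. It holds for every rule of breaking
ties.

\begin{thm}
\label{thm:main}
For every number of rounds, the greedy algorithm is a $k\rho$-approximation on
instances with edges of size at most $k$ and spread at most $\rho$. For no
$k\geq2$ and $\rho\geq1$ can this factor be lowered. In graphs with unlimited
patience the ratio is exactly $2$.
\end{thm}

The greedy algorithm does not look at $T$, so the guarantee holds after all
rounds simultaneously. It therefore extends to any nonnegative combination of
the numbers of edges held after rounds $1,\dots,T$, such as the total or the
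discounted reward.

We need only one property of heaviest matchings. For $\eps\geq0$, call a
matching $M$ \emph{$\eps$-dominant} if every matching $N$ of the same instance
satisfies
\begin{equation}
p(N)\leq\sum_{f\in M}p_f\min\{n_N(f),\,k-1\}+\eps\,p(M).
\label{eq:dominant}
\end{equation}

\begin{lem}
\label{lem:exchange}
A maximum-weight matching is $0$-dominant.
\end{lem}

\begin{proof}
Let $M$ have maximum weight, and let $M_0$ be the set of $f\in M$ with
$n_N(f)=0$. Then $N\cup M_0$ is a matching of weight $p(N)+p(M_0)$. Hence
$p(N)\leq p(M\setminus M_0)$. Every $f\in M\setminus M_0$ has
$\min\{n_N(f),k-1\}\geq1$.
\end{proof}

In the next two subsections $I$ is an instance of spread at most $\rho$.

\subsection{Algorithm for the instance $I_M$}

Let $M$ be any matching of $I$, and let $\ALG$ be a deterministic $r$-round
algorithm for $I$. For $f\in M$ define the random variable
\[
c_{\ALG}(f)=
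\begin{cases}
1 & \text{if $\ALG$ probes $f$,}\\
\rho\cdot\bigl|\{v\in f: v\text{ is removed in the run of }\ALG\}\bigr|
& \text{otherwise.}
\end{cases}
\]
Vertices removed as a result of round $r$ are counted too. These variables bound
the harm done to $\ALG$ by probing $M$ before it starts.

\begin{lem}
\label{lem:sim}
For $M$ and $\ALG$ as above,
\[
\E\ALG\leq\E\,\opt_r(I_M)+\sum_{f\in M}p_f\,\E\,c_{\ALG}(f).
\]
\end{lem}

To prove this we build an $r$-round algorithm $\SIM$ for $I_M$. It knows the
values $X_f$ for $f\in M$. It runs $\ALG$ on a private copy of $I$, round by
round, and it answers each probe of an edge $e$ as follows.
\begin{itemize}
\item If $e\in M$, then it probes nothing and reports the known value $X_e$.
\item If $e\notin M$ and $e$ is present in the current instance of $\SIM$, then
it makes a \emph{real} probe of $e$ and reports the result.
\item Otherwise it \emph{fakes} the probe: it tosses a coin with success
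probability $p_e$ and reports the toss.
\end{itemize}
The real probes of a round are a subset of a matching. So for all values of
$(X_f)_{f\in M}$ this is a feasible randomized algorithm for $I_M$, and
\begin{equation}
\E\SIM\leq\E\,\opt_r(I_M).
\label{eq:feasible}
\end{equation}
If the probe of $e$ is faked, then $X_e$ is not looked at anywhere else, and we
may use $X_e$ itself as the coin. The simulated run is then exactly the run of
$\ALG$ on $I$ with outcomes $(X_e)_{e\in E}$. Call an edge \emph{lost} if it is
taken by $\ALG$ but not by $\SIM$.

For $f\in M$ and $v\in f$ we define three events.
\begin{itemize}
\item $\Take_v$: $\ALG$ never probes $f$, and it takes an edge containing $v$.
\item $\Last_v$: $\ALG$ never probes $f$, and it takes an edge containing $v$ in
its $t_v$-th probe at $v$.
\item $\Quit_v$: $\ALG$ never probes $f$, and it makes $t_v$ failed probes at
$v$.
\end{itemize}
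The last two events are empty if $t_v=\infty$. We have
$\Last_v\subseteq\Take_v$. The events $\Take_v$ and $\Quit_v$ are disjoint, and
their union is the event that $f$ is never probed and $v$ is removed. Therefore
\begin{equation}
\E\,c_{\ALG}(f)=\pr{\ALG\text{ probes }f}
+\rho\sum_{v\in f}\bigl(\pr{\Take_v}+\pr{\Quit_v}\bigr).
\label{eq:cost}
\end{equation}

\begin{lem}
\label{lem:lost}
Let $e\notin M$ be a lost edge. Then there are $f\in M$ and $v\in e\cap f$ such
that either $X_f=1$ and $\Take_v$ occurs, or $X_f=0$ and $\Last_v$ occurs.
\end{lem}

\begin{proof}
Consider the start of the round in which $\ALG$ probes $e$. This probe is faked,
so $e$ is missing from the instance of $\SIM$. The edge $e$ has not been probed
before, so some vertex $v\in e$ is missing.

In the run of $\ALG$ the vertex $v$ is still present. Thus all earlier probes of
$\ALG$ at $v$ failed, and there were fewer than $t_v$ of them. The real probes at
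$v$ are among these, so they alone cannot have removed $v$. It follows that $v$
belongs to some $f\in M$.

Suppose that $X_f=1$. If $\ALG$ ever probed $f$, it would take two intersecting
edges $e$ and $f$. So it never does, and $\Take_v$ occurs.

Suppose that $X_f=0$. Then $v$ is missing because its patience ran out. The
probe of $f$ used one unit, so $\SIM$ has made $t_v-1$ real probes at $v$. Hence
$\ALG$ has made exactly $t_v-1$ earlier probes at $v$, and all of them were real.
In particular none of them was a probe of $f$. The probe of $e$ is the $t_v$-th
one at $v$, and no probe at $v$ comes after it. So $\Last_v$ occurs.
\end{proof}

The next lemma is a version of an inequality of Adamczyk~\cite{Ada}. It pays for
a success in the last allowed probe at $v$ with the runs in which that probe
fails.

\begin{lem}
\label{lem:patience}
For $f\in M$ and $v\in f$,
\[
p_f\,\pr{\Take_v}+(1-p_f)\,\pr{\Last_v}
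\leq\rho\,p_f\bigl(\pr{\Take_v}+\pr{\Quit_v}\bigr).
\]
\end{lem}

\begin{proof}
This is clear for $t_v=\infty$, so let $t_v$ be finite. Let $Z$ be the set of
nodes of the decision tree at which $\ALG$ makes its $t_v$-th probe at $v$, and
none of these $t_v$ probes is a probe of $f$. A run visits at most one node of
$Z$. After such a node $v$ is removed whatever the result, and $f$ can no longer
be probed. Thus a node of $Z$ is visited exactly when $\Last_v$ or $\Quit_v$
occurs.

The edge probed at $v$ in a node of $Z$ has probability at most $\rho\,p_f$, by
the bound on the spread. From (P1) we get
\[
\pr{\Last_v}\leq\rho\,p_f\bigl(\pr{\Last_v}+\pr{\Quit_v}\bigr).
\]
Since $\Last_v\subseteq\Take_v$ and $\rho\geq1$, we also have
\[
p_f\bigl(\pr{\Take_v}-\pr{\Last_v}\bigr)
\leq\rho\,p_f\bigl(\pr{\Take_v}-\pr{\Last_v}\bigr).
\]
The sum of these two inequalities is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
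An edge $f\in M$ is lost when $\ALG$ takes it. By (P1) this has probability
$p_f\,\pr{\ALG\text{ probes }f}$. The lost edges outside $M$ are pairwise
disjoint, so Lemma~\ref{lem:lost} assigns distinct vertices $v$ to them. By (P2),
each of $\Take_v$ and $\Last_v$ is independent of $X_f$. The expected number of
lost edges is therefore at most
\[
\sum_{f\in M}\Bigl(p_f\,\pr{\ALG\text{ probes }f}
+\sum_{v\in f}\bigl(p_f\,\pr{\Take_v}+(1-p_f)\,\pr{\Last_v}\bigr)\Bigr).
\]
By Lemma~\ref{lem:patience} and~(\ref{eq:cost}), this is at most
$\sum_{f\in M}p_f\,\E\,c_{\ALG}(f)$. Every edge taken by $\ALG$ is either lost or
taken by $\SIM$, so~(\ref{eq:feasible}) finishes the proof.
\end{proof}

\subsection{Combining the simulation with the last round}

Let $\OPT$ be a deterministic optimal algorithm for $I$ with $r\geq1$ rounds.
Let $\OPT^-$ be the same algorithm stopped after $r-1$ rounds, and let $N$ be the
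random matching that $\OPT$ probes in round $r$. By (P1),
\begin{equation}
\opt_r(I)=\E\OPT^-+\E\,p(N).
\label{eq:split}
\end{equation}
A vertex removed in the run of $\OPT^-$ cannot be covered by $N$. Hence, in
every run and for every edge~$f$,
\begin{equation}
\text{if $\OPT^-$ does not probe $f$, then}\quad
c_{\OPT^-}(f)+n_N(f)\leq k\rho.
\label{eq:exclusive}
\end{equation}

\begin{lem}
\label{lem:induction}
An algorithm that in every round probes an $\eps$-dominant matching of the
current instance is a $(k\rho+\eps)$-approximation.
\end{lem}

\begin{proof}
We use induction on $T$, for all instances of spread at most $\rho$ and all such
algorithms. For $T=0$ there is nothing to prove. Let $T\geq1$ and let $M$ be the
first matching probed; if it is chosen at random, we condition on it. Take $r=T$
in~(\ref{eq:split}). We bound the first term by Lemma~\ref{lem:sim}, and the
second by~(\ref{eq:dominant}), which applies because $N$ is always a matching
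of~$I$. This gives
\[
\opt_T(I)\leq\E\,\opt_{T-1}(I_M)
+\sum_{f\in M}p_f\,\E\Bigl[c_{\OPT^-}(f)+\min\{n_N(f),k-1\}\Bigr]+\eps\,p(M).
\]
If $\OPT^-$ probes $f$, then the expression in brackets is at most
$1+(k-1)\leq k\rho$. Otherwise it is at most $k\rho$ by~(\ref{eq:exclusive}).
Thus
\[
\opt_T(I)\leq\E\,\opt_{T-1}(I_M)+(k\rho+\eps)\,p(M).
\]
The expected gain of the algorithm in its first round is $p(M)$. By the
inductive hypothesis, applied to each outcome of that round, its expected gain
in the other rounds is at least $\E\,\opt_{T-1}(I_M)/(k\rho+\eps)$.
\end{proof}

Lemmas~\ref{lem:exchange} and~\ref{lem:induction} prove the upper bound in
Theorem~\ref{thm:main}.

\subsection{Tightness}

First let patience be unlimited. Take an edge $f$ of size $k$ with $p_f=1$. Join
each of its vertices to $T$ new leaves by edges of probability $1/(k+1)$. A
matching without $f$ weighs less than $1$, so the greedy algorithm takes $f$,
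and then no edge is left. Probing the leaf edges at all $k$ vertices in parallel
yields $k\bigl(1-(\frac{k}{k+1})^T\bigr)$. This tends to $k$ as $T$ grows.

Now fix $\rho\geq1$, an integer $m\geq1$ and a small $\delta>0$, and put
$T=km+1$. Take a vertex $u$ of unlimited patience and vertices $v_1,\dots,v_T$
of patience~$1$. Each edge $uv_i$ has probability $\rho\delta$. In addition,
split $v_1,\dots,v_{km}$ into $m$ edges of size $k$ and probability $\delta$.
Here $p_{\max}/p_{\min}=\rho$. The only heaviest matching consists of these $m$
edges and $uv_T$. Probing it removes every $v_i$, so the greedy algorithm gains
$(m+\rho)\delta$. Probing $uv_1,uv_2,\dots$ until the first success gains
$1-(1-\rho\delta)^T$. As $\delta\to0$ the ratio tends to $\rho(km+1)/(m+\rho)$,
and this tends to $k\rho$ as $m\to\infty$. The proof of Theorem~\ref{thm:main}
is complete.

\subsection{Polynomial time for hypergraphs}

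In graphs the greedy algorithm runs in polynomial time. For $k\geq3$ a heaviest
matching is NP-hard to find, but a dominant one is enough. It can be found by
Berman's local search with squared weights~\cite{Ber}. We repeat his argument,
since we need its conclusion in the form~(\ref{eq:dominant}).

\begin{thm}
\label{thm:poly}
For fixed $k\geq3$ and $\eps>0$ there is a polynomial-time algorithm that is a
$(k\rho+\eps)$-approximation on instances of spread at most $\rho$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:induction}, it suffices to find an $\eps$-dominant matching in
an instance with at least one edge. Put $K=\lceil|V|/\eps\rceil$,
$\delta=p_{\max}/K$ and $w_e=\lfloor p_e/\delta\rfloor$, and write $w(\cdot)$ for
the total $w$-weight of a set of edges. For a set $S$ of edges, let $M[S]$ be the
set of edges of $M$ that intersect an edge of $S$, and let $M[e]=M[\{e\}]$.

Start with $M$ consisting of one edge of probability $p_{\max}$. While there is a
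matching $S$ with $|S|\leq k$ and $\sum_{e\in S}w_e^2>\sum_{g\in M[S]}w_g^2$,
replace $M$ by $(M\setminus M[S])\cup S$. Each step increases the integer
$\sum_{f\in M}w_f^2$, which stays between $K^2$ and $|V|K^2$. So the search ends
in polynomial time. At the end $w(M)\geq K$, and hence $p(M)\geq p_{\max}$.

Let $N$ be a matching. Since the search has stopped, each $e\in N$ with $w_e>0$
meets an edge of $M$ of positive weight. Assign $e$ to an edge of $M[e]$ of the
largest $w$-weight. Let $S_f$ be the set of edges assigned to $f$, and note that
$|S_f|\leq k$. For $e\in S_f$ we have
\[
2w_ew_f\leq w_e^2+w_f^2
\qquad\text{and}\qquad
w_f\cdot w(M[e])\geq w_f^2+\sum_{g\in M[e]\setminus\{f\}}w_g^2 .
\]
For nonempty $S_f$ it follows that
\[
w_f\sum_{e\in S_f}\bigl(2w_e-w(M[e])\bigr)
\leq\sum_{e\in S_f}w_e^2-\sum_{g\in M[S_f]\setminus\{f\}}w_g^2\leq w_f^2,
\]
where the last step holds because $S_f$ does not improve $M$. We divide by $w_f$
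and sum over $f$. At most $n_N(f)$ edges of $N$ meet $f$, so
\[
2w(N)\leq\sum_{f:\,S_f\neq\emptyset}w_f+\sum_{e\in N}w(M[e])
\leq\sum_{f\in M:\,n_N(f)\geq1}w_f\bigl(1+n_N(f)\bigr).
\]
For $k\geq3$ and $1\leq j\leq k$ we have $(1+j)/2\leq\min\{j,k-1\}$. Finally,
$\delta w_f\leq p_f$ and
$p(N)\leq\delta\,w(N)+\delta|V|\leq\delta\,w(N)+\eps\,p(M)$. Together these
give~(\ref{eq:dominant}).
\end{proof}

\section{Analysis of the decentralized process}

In this section patience is unlimited, as in~\cite{JLPS}, so $\rho=1$. A matching
$M$ is \emph{stable} if every edge $e$ intersects some $f\in M$ with
$p_f\geq p_e$, possibly $f=e$. We get one by scanning the edges from the most
probable to the least probable, and keeping each edge that is disjoint from
those kept before. The decentralized process $\SM$ probes a stable matching of
the current instance in every round.

\begin{thm}
\label{thm:sm}
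The process $\SM$ is a $c_k$-approximation, where
\[
c_k=\frac{k}{1-k^{-k/(k-1)}}<k+1 .
\]
In graphs this is $c_2=8/3$. The ratio of $\SM$ is at least $52/25$, even in
bipartite graphs with $T=4$.
\end{thm}

\subsection{Upper bound}

Let $M$ be stable and let $N$ be any matching. Charge each $e\in N$ to a vertex
that it shares with an edge $f\in M$ such that $p_f\geq p_e$. No vertex is charged
twice, so
\begin{equation}
p(N)\leq\sum_{f\in M}p_f\,n_N(f)\leq k\,p(M).
\label{eq:stable}
\end{equation}
This is weaker than~(\ref{eq:dominant}), and it does not pay for a whole round of
the optimum. It does pay for the fraction $\theta=1-1/k$ of a round.

\begin{lem}
\label{lem:fraction}
If $M$ is a stable matching of $I$ and $r\geq1$, then
\begin{align}
\opt_r(I)&\leq(1-\theta)\,\E\,\opt_r(I_M)+\theta\,\E\,\opt_{r-1}(I_M)+k\,p(M),
\label{eq:step}\\
\opt_r(I)&\leq r\cdot k\,p(M).
\label{eq:rate}
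\end{align}
\end{lem}

\begin{proof}
Inequality~(\ref{eq:rate}) is a form of the Domination Lemma of~\cite{JLPS}. It
follows by applying (P1) and~(\ref{eq:stable}) to each of the $r$ rounds.

For~(\ref{eq:step}), let $\OPT$, $\OPT^-$ and $N$ be as in~(\ref{eq:split}).
Lemma~\ref{lem:sim} for $\OPT$ gives
\[
\opt_r(I)\leq\E\,\opt_r(I_M)+\sum_{f\in M}p_f\,\E\,c_{\OPT}(f).
\]
Lemma~\ref{lem:sim} for $\OPT^-$, with~(\ref{eq:split}) and~(\ref{eq:stable}),
gives
\[
\opt_r(I)\leq\E\,\opt_{r-1}(I_M)
+\sum_{f\in M}p_f\,\E\bigl[c_{\OPT^-}(f)+n_N(f)\bigr].
\]
We add these with weights $1-\theta$ and $\theta$. It is then enough to check
that in every run
\[
(1-\theta)\,c_{\OPT}(f)+\theta\bigl(c_{\OPT^-}(f)+n_N(f)\bigr)\leq k .
\]
If $\OPT^-$ probes $f$, then $c_{\OPT}(f)=c_{\OPT^-}(f)=1$, and the left side is
at most $1+\theta k=k$. Otherwise we use $c_{\OPT}(f)\leq k$
and~(\ref{eq:exclusive}).
\end{proof}

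Let $I_s$ be the instance left after $s$ rounds of $\SM$, and let $y_s$ be the
expected gain of $\SM$ in round $s$. We introduce a random counter, independent
of the run. It starts at $R_0=T$. In each step it independently drops by one
with probability $\theta$, and otherwise it stays the same. For $s<T$ we have
$R_s\geq1$ and $\E R_s=T-\theta s$. Put $a_s=\E\,\opt_{R_s}(I_s)$. We apply
Lemma~\ref{lem:fraction} to $I_s$ with $r=R_s$ and take expectations. For
$0\leq s<T$ this gives
\[
a_s\leq a_{s+1}+k\,y_{s+1}
\qquad\text{and}\qquad
a_s\leq(T-\theta s)\,k\,y_{s+1}.
\]
Let $d_s=\opt_T(I)-k(y_1+\dots+y_s)$. Since $d_0=a_0$, the first inequality
implies $d_s\leq a_s$. The second then implies
\[
d_{s+1}=d_s-k\,y_{s+1}\leq\Bigl(1-\frac{1}{T-\theta s}\Bigr)d_s .
\]
All these factors are nonnegative, and by Bernoulli's inequality
\[
\prod_{s=0}^{T-1}\Bigl(1-\frac{1}{T-\theta s}\Bigr)
\leq\prod_{s=0}^{T-1}\Bigl(\frac{T-\theta(s+1)}{T-\theta s}\Bigr)^{1/\theta}
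=(1-\theta)^{1/\theta}=k^{-k/(k-1)} .
\]
Hence $\opt_T(I)-k\,\E\SM=d_T\leq k^{-k/(k-1)}\opt_T(I)$, that is,
$\opt_T(I)\leq c_k\,\E\SM$. The inequality $c_k<k+1$ is equivalent to
$(1+1/k)^{k-1}<k$. Its left side is $3/2$ for $k=2$, and it is below $3$ for
every $k$.

\subsection{Lower bound}

When all probabilities are small, $\SM$ behaves like First-Fit edge coloring
with $T$ colors. Favrholdt and Nielsen~\cite{FN} showed that First-Fit may color
fewer than half as many edges as the optimum. The example below carries their
idea over to our problem.

Take vertex sets $U_1,U_2,U_3$ of sizes $4,3,3$. Add all edges between $U_1$ and
$U_2$, and all edges between $U_2$ and $U_3$. Attach four new leaves to each
vertex of $U_3$. Now take two copies of this graph, and join each vertex of
$U_1\cup U_3$ to its twin in the other copy. The resulting graph is bipartite.

Let $M_1$ be the set of the $7$ edges between twins. Split the edges between
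$U_2$ and $U_3$ into matchings $M_2,M_3,M_4$ of $6$ edges each, so that each of
them covers $U_2\cup U_3$ in both copies. The edges of $M_i$ get probability
$\delta+(5-i)\delta^2$, and all other edges get probability $\delta$.

Every edge has a vertex in a copy of $U_1\cup U_3$, and every edge outside $M_1$
has a vertex in a copy of $U_2\cup U_3$. Suppose that all probes before round $i$
have failed. Then $M_i$ is a maximal matching of the current graph, and its edges
are more probable than all the others. So it is the only stable matching. Some
probe succeeds only with probability $O(\delta)$, and the expected gain of any
round is $O(\delta)$ whatever the history. Therefore
$\E\SM=25\delta+O(\delta^2)$.

On the other hand, consider the $24$ edges between $U_1$ and $U_2$, the $24$ leaf
edges, and the $4$ edges between twins from $U_1$. They form a bipartite graph of
maximum degree $4$. By K\H{o}nig's theorem it splits into four matchings. Probing
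these in turn, and skipping edges that have disappeared, gains
$52\delta-O(\delta^2)$. Letting $\delta\to0$ completes the proof of
Theorem~\ref{thm:sm}.

\begin{thebibliography}{9}

\bibitem{Ada}
M.~Adamczyk.
Improved analysis of the greedy algorithm for stochastic matching.
\emph{Information Processing Letters}, 111(15):731--737, 2011.
Also on arXiv (2010) as \emph{Greedy algorithm for stochastic matching is a
2-approximation}.

\bibitem{BGLMNR}
N.~Bansal, A.~Gupta, J.~Li, J.~Mestre, V.~Nagarajan, and A.~Rudra.
When LP is the cure for your matching woes: Improved bounds for stochastic
matchings.
\emph{Algorithmica}, 63(4):733--762, 2012.

\bibitem{Ber}
P.~Berman.
A $d/2$ approximation for maximum weight independent set in $d$-claw free
graphs.
\emph{Nordic Journal of Computing}, 7(3):178--184, 2000.

\bibitem{CF}
C.~W. Chan and V.~F. Farias.
Stochastic depletion problems: Effective myopic policies for a class of dynamic
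optimization problems.
\emph{Mathematics of Operations Research}, 34(2):333--350, 2009.

\bibitem{CIKMR}
N.~Chen, N.~Immorlica, A.~R. Karlin, M.~Mahdian, and A.~Rudra.
Approximating matches made in heaven.
In \emph{ICALP}, 2009.

\bibitem{CTT}
K.~P. Costello, P.~Tetali, and P.~Tripathi.
Stochastic matching with commitment.
In \emph{ICALP}, 2012. arXiv:1205.1721.

\bibitem{FN}
L.~M. Favrholdt and M.~N. Nielsen.
On-line edge-coloring with a fixed number of colors.
\emph{Algorithmica}, 35(2):176--191, 2003.

\bibitem{JLPS}
M.~Y. Jeloudar, I.~Lo, T.~Pollner, and A.~Saberi.
Decentralized matching in a probabilistic environment.
In \emph{EC}, 2021. arXiv:2106.06706.

\end{thebibliography}

\section*{Appendix: where commitment is needed}

In~\cite{JLPS} the optimum may separate a successful pair, probe other edges at
its vertices, and return to the pair later. Our proof uses the rule that a
successful edge is taken for good in two places. The first is
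Lemma~\ref{lem:lost}: once $\ALG$ has probed $f\in M$ with success, no other edge
at $f$ can be lost. The second is~(\ref{eq:exclusive}): a vertex that already has
an edge does not take part in the last round.

Both statements fail for an optimum that does not commit, and we claim no upper
bound against it. Our lower bounds do apply to it, since it may follow any
committing strategy. In particular, when only the reward of the last round
counts, the fraction of this optimum that $\SM$ guarantees is at most
$25/52<0.481$, where~\cite{JLPS} showed at most $1/2$. Whether the greedy
algorithm is a 2-approximation against this stronger benchmark remains open.

\end{document}
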